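\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,textwidth=150mm,textheight=230mm,centering]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\av}{\mathbb E}
\newcommand{\te}{\widehat\otimes_{\eps}}
\newcommand{\tp}{\widehat\otimes_{\pi}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\allowdisplaybreaks[2]

\title{Tensor Products of Daugavet Spaces up to Isomorphism}
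\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B03, 46B28; Secondary 46B04, 46B26}
\keywords{Daugavet property, projective tensor product, renorming,
nonseparable Banach space, weak operator Daugavet property}

\begin{document}

\begin{abstract}
We prove that the projective tensor product of two Banach spaces with the
Daugavet property need not be isomorphic to any Banach space with the
Daugavet property. In fact, every Banach space embeds isometrically into
a Daugavet space whose projective tensor square has no equivalent Daugavet
norm. There is such an example of density $\aleph_1$ inside $\ell_\infty$,
and one of the two factors can be replaced by a separable Daugavet space.
No additional set-theoretic assumptions are used. We also show that
$C[0,1]\oplus\ell_{4/3}$ can be renormed with the Daugavet property but
not with the weak operator Daugavet property. Finally, for $E$ with the
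Radon--Nikod\'ym property, $E\oplus C[0,1]$ is isomorphic to a Daugavet
space exactly when $E$ embeds into $\ell_\infty$.
\end{abstract}
\maketitle

\section{Introduction}

We work with real Banach spaces. A Banach space $X$ has the
\emph{Daugavet property}, or is a \emph{Daugavet space}, if the identity
\[
 \norm{\id+T}=1+\norm T
\]
holds whenever $T\colon X\to X$ has rank one. We shall use the following
geometric descriptions; see \cite[Lemma~2.2]{KSSW},
\cite[Section~2]{Werner} and \cite[Lemma~3]{Shvidkoy}.

\begin{theorem}\label{thm:char}
For a Banach space $X$, each of the following conditions implies the
other two.
\begin{enumerate}
\item $X$ is a Daugavet space.
\item For all $x,y\in S_X$ and $\eps>0$, the point $x$ lies in the closed
convex hull of $\{u\in B_X:\norm{y+u}\ge2-\eps\}$.
\item For all $y\in S_X$ and $\eps>0$, every nonempty relatively weakly
open subset of $B_X$ contains a point $u$ with $\norm{y+u}>2-\eps$.
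\end{enumerate}
\end{theorem}

Werner asked whether tensor products of two Daugavet spaces are again
Daugavet spaces \cite[Section~6]{Werner}. Kadets, Kalton and Werner showed,
for complex scalars, that one Daugavet factor is not enough \cite{KKW}.
For projective products, the answer is positive for $L_1$-preduals
\cite{RTV} and for spaces with the weak operator Daugavet property
\cite[Theorem~5.4]{MRZ}. Hamad recently answered the question negatively
for both the injective and the projective product
\cite[Theorem~1.2]{Hamad}. His examples are separable, and the Daugavet
property fails because the unit ball has a strongly exposed point, or the
dual ball has a weak-star strongly exposed point.

Such an obstruction concerns one particular norm. This leaves open whether
the Daugavet property can always be restored by renorming the product.
It can be restored if the factors are separable and one of them contains
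$C[0,1]$, since every separable space containing $C[0,1]$ has an equivalent
Daugavet norm \cite[Corollary~8.4.12]{KMRW}. On the other hand, Hamad proved
that $E\oplus_2\ell_2(\Gamma)$ has no equivalent Daugavet norm if $\Gamma$
is large compared with $E$ \cite[Theorem~10.2]{Hamad}. His argument requires
a subspace of small density whose quotient has the Radon--Nikod\'ym
property. A nonseparable product of two Daugavet spaces has no such
subspace in general, since each nonzero vector of one factor gives a copy
of the other factor.

We show that the projective tensor product can nevertheless leave the
class of Daugavet spaces even up to isomorphism.

Our tensor notation follows \cite{Ryan}. The completed injective and
projective products are $X\te Y$ and $X\tp Y$. Functionals on $X\tp Y$ are
identified with bounded bilinear forms. For operators $S$ and $T$, the
operator $S\otimes T$ between projective products has norm at most
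$\norm S\norm T$. The letters $r_1,r_2,\ldots$ denote independent symmetric
signs, and $\av$ is the expectation with respect to them.

\begin{theorem}\label{thm:main}
Every Banach space $E$ is isometric to a subspace of a Banach space $X$
with the following properties.
\begin{enumerate}
\item $X$ has the Daugavet property, and so does $X\te Y$ for every
nonzero Banach space $Y$.
\item $X\tp X$ is not isomorphic to any Banach space with the Daugavet
property. Neither is the symmetric projective square of $X$.
\end{enumerate}
If $E$ is separable, then $X$ can be chosen to be a subspace of
$\ell_\infty$ of density $\aleph_1$. In that case $X$ also has a separable
Daugavet subspace $X_\varnothing$ such that $X_\varnothing\tp X$ is not
isomorphic to a Daugavet space.
\end{theorem}

Thus neither a renorming of the factors nor a renorming of the product
helps. Since $X\tp X$ contains $E$ isometrically, we also recover the
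embedding statement of \cite[Theorem~10.2]{Hamad}.

The theorem has two limits. First, $X$ is nonseparable, so the separable
examples of \cite{Hamad} are not consequences of it. Our space contains
$C[0,1]$, and among such spaces the density $\aleph_1$ is the least possible.
Second, we do not know whether the injective product of two Daugavet spaces
is always isomorphic to a Daugavet space. Corollary~\ref{cor:inj} gives a
partial positive answer.

Several ingredients have earlier sources. The space $X$ is an extension
built along the branches of a tree, in the spirit of Johnson and
Lindenstrauss \cite{JL}. Its Daugavet property comes from the familiar
argument for rich subspaces of $C(K)$; see \cite{KP}. The local theory of
$L_1$ was used to obstruct isometric properties of tensor products in
\cite{KKW,LLR}, and a counting argument against Daugavet renormings appears
in \cite{Hamad}. The new step is to show that, for any equivalent norm on
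$X\tp X$, the points of suitable weakly open subsets of the ball can be
moved to other branches of the tree without essentially leaving the ball.
The Daugavet property forbids such a move.

Section~2 contains the construction, and Section~3 the tensor estimates.
The weakly open sets are found in Section~4, and the move to other branches
is described in Section~5. Theorem~\ref{thm:main} is proved in Section~6.
Section~7 gives a separable result on the weak operator Daugavet property.
Section~8 relates Daugavet renormings to norming sets.

\section{A space of bounded functions}

\begin{lemma}\label{lem:rich}
Let $\Omega$ be a nonempty locally compact Hausdorff space without isolated
points, and let $Y\ne\{0\}$ be a Banach space. Every closed subspace $W$ of
$C_b(\Omega,Y)$ that contains $C_0(\Omega,Y)$ has the Daugavet property.
\end{lemma}

\begin{proof}
Fix $x,y\in S_W$, $\eps>0$ and $m\in\N$. The set where
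$\norm{y(\omega)}>1-\eps/2$ is open and nonempty, hence infinite. Choose
distinct points $\omega_1,\ldots,\omega_m$ in it. Choose also disjointly
supported $\varphi_k\in C_0(\Omega)$ with $0\le\varphi_k\le1$ and
$\varphi_k(\omega_k)=1$. The functions $x_k=x+\varphi_k(y-x)$ belong to
$B_W$ and satisfy
\[
 \norm{y+x_k}\ge2\norm{y(\omega_k)}>2-\eps,\qquad
 \norm{\frac1m\sum_{k=1}^mx_k-x}\le\frac2m.
\]
Hence condition (2) of Theorem~\ref{thm:char} holds.
\end{proof}

Let $E$ be given. Fix an infinite cardinal $\kappa\ge\dens E$ of countable
cofinality, taking $\kappa=\aleph_0$ if $E$ is separable. By K\"onig's
theorem, $\kappa^{\aleph_0}>\kappa$. We may therefore fix a set
\[
 \Gamma\subset\kappa^{\N},\qquad |\Gamma|=\kappa^+.
\]
Its elements will be called \emph{branches}. Let $\mathcal T$ be the set of
finite sequences in $\kappa$, so that $|\mathcal T|=\kappa$. We write
$\gamma|n\in\mathcal T$ for the first $n$ terms of a branch $\gamma$. Put
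\[
 H=E\oplus_\infty\ell_{4/3}\oplus_\infty\ell_4(\mathcal T),
 \qquad K=(B_{H^*},w^*),\qquad \Omega=\N\times K,
\]
and regard $H$ as a subspace of $C(K)$. The compact space $K$ has no
isolated points, and $\dens C(K)=\kappa$ by the Stone--Weierstrass theorem.

An element $x$ of $C_b(\Omega)$ is a bounded sequence $(x(n))_{n\ge1}$ in
$C(K)$. Let $X_0=C_0(\Omega)$ be the space of null sequences. Let $N$ be the
space of constant sequences with values in $\ell_{4/3}\subset C(K)$. We
identify $N$ with $\ell_{4/3}$ and denote its unit vectors by $u_l$. For
$\gamma\in\Gamma$ define
\[
 y_\gamma=(e_{\gamma|n})_{n\ge1},
\]
where $e_t$ are the unit vectors of $\ell_4(\mathcal T)\subset C(K)$.
Our space is
\begin{equation}\label{eq:X}
 X=\overline{X_0+N+\operatorname{span}\{y_\gamma:\gamma\in\Gamma\}}
 \subset C_b(\Omega).
\end{equation}

We say that $n$ \emph{separates} a finite set $D\subset\Gamma$ if the
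sequences $\gamma|n$, $\gamma\in D$, are distinct. Every sufficiently large
$n$ does so. Consequently, if $x=x_0+u+\sum_\gamma c_\gamma y_\gamma$ with
$x_0\in X_0$, $u\in N$ and $c$ finitely supported, then
\[
 \dist(x,X_0)=\limsup_n\norm{x(n)}=\max\{\norm u_{4/3},\norm c_4\}.
\]
The formulas $Px=u$ and $Qx=c$ therefore define a contractive projection
$P\colon X\to N$ and a contraction $Q\colon X\to\ell_4(\Gamma)$, and
\begin{equation}\label{eq:dist}
 \dist(x,X_0)=\max\{\norm{Px},\norm{Qx}\}\qquad(x\in X).
\end{equation}
For $A\subset\Gamma$, let $Q_A$ be $Q$ followed by the coordinate projection
onto $\ell_4(A)$. If $A$ is finite, put
\[
 X_A=\{x\in X:Q_{\Gamma\setminus A}x=0\}
    =X_0\oplus N\oplus\operatorname{span}\{y_\gamma:\gamma\in A\}.
\]
The second equality follows from \eqref{eq:dist}. Each $X_A$ has density
$\kappa$, and their union is dense in $X$.

Let $y_\gamma^n$ be obtained from $y_\gamma$ by replacing its first $n$ terms
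by zero, and put $J_nc=\sum_\gamma c_\gamma y_\gamma^n$ for finitely supported
$c$. If $n$ separates $D$, then on $\ell_4(D)$ we have
\begin{equation}\label{eq:J}
 J_n\text{ is an isometry},\qquad QJ_n=\id,\qquad PJ_n=0.
\end{equation}
Moreover, for $n'\ge n$, the operator $J_n-J_{n'}$ is a contraction from
$\ell_4(D)$ into $X_0$.

\begin{proposition}\label{prop:DP}
The space $X$ contains $E$ isometrically. The spaces $X$, $X_\varnothing$
and $X\te Y$, for $Y\ne\{0\}$, have the Daugavet property. If
$\kappa=\aleph_0$, then $X_\varnothing$ is separable, $\dens X=\aleph_1$,
and $X$ embeds isometrically into $\ell_\infty$.
\end{proposition}

\begin{proof}
The first coordinate of $X_0$ contains $E$. The space $X\te Y$ is
canonically a closed subspace of $C_b(\Omega,Y)$ containing
$X_0\te Y=C_0(\Omega,Y)$. Thus Lemma~\ref{lem:rich} applies to all three
spaces. If $\kappa=\aleph_0$, then $\Omega$ has a countable dense subset,
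and evaluation on it embeds $X$ into $\ell_\infty$. The density of $X$ is
at most $|\Gamma|=\aleph_1$ by \eqref{eq:X}. It is at least $\aleph_1$
because $Q$ has dense range.
\end{proof}

Recall that $L_p$-spaces have cotype $2$ for $1\le p\le2$; see
\cite[Chapter~6]{AK}.

\begin{lemma}\label{lem:dual}
The following assertions hold.
\begin{enumerate}
\item There is an absolute constant $C_0$ such that, for all
$f_1,\ldots,f_m\in(\ker P)^*$,
\[
 \sum_{l=1}^m\norm{f_l}\le C_0\,m^{1/2}\,\av\norm{\sum_{l=1}^mr_lf_l}.
\]
\item For every $f\in X^*$ there is a countable set
$\Lambda\subset\Gamma$ such that
\[
 \lim_{n\to\infty}\ \sup_{\gamma\in\Gamma\setminus\Lambda}
 \abs{f(y_\gamma^n)}=0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\in(\ker P)^*$, and let $f^{(n)}$ be its restriction to the $n$th copy
of $C(K)$ in $X_0$. Then $\sum_n\norm{f^{(n)}}\le\norm f$. The functional
$x\mapsto f(x)-\sum_nf^{(n)}(x(n))$ vanishes on $X_0$ and has norm at most
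$2\norm f$. By \eqref{eq:dist}, $Q$ induces an isometry of $\ker P/X_0$ onto
$\ell_4(\Gamma)$. Hence there is $v\in\ell_{4/3}(\Gamma)$, depending linearly
on $f$, with $\norm v\le2\norm f$ and
\begin{equation}\label{eq:split}
 f(x)=\sum_{n=1}^\infty f^{(n)}(x(n))+\langle v,Qx\rangle
 \qquad(x\in\ker P).
\end{equation}
The map $f\mapsto(f|_{X_0},v)$ thus embeds $(\ker P)^*$ into
$X_0^*\oplus_1\ell_{4/3}(\Gamma)$ with distortion at most $3$. Both summands
have cotype $2$, since $X_0^*$ is an $L_1$-space. Assertion (1) follows
from this and the Cauchy--Schwarz inequality.

For (2), apply \eqref{eq:split} to the restriction of $f$ to $\ker P$, and
let $\Lambda$ be the support of $v$. If $\gamma\notin\Lambda$, then
$\abs{f(y_\gamma^n)}\le\sum_{k>n}\norm{f^{(k)}}$.
\end{proof}

\section{Three estimates for sums of tensors}

From now on $Z=X\tp X$, and $\norm\cdot$ denotes its projective norm.

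\begin{lemma}\label{lem:estimates}
There is an absolute constant $C\ge1$ with the following property. Let
$D_1,\ldots,D_m$ be pairwise disjoint finite subsets of $\Gamma$ with union
$D$. Let $V\colon\ell_4(D)\to X$ be a contraction, and put $V_l=VQ_{D_l}$.
For all $w_1,\ldots,w_m\in B_Z$,
\begin{align}
 \norm{\sum_{l=1}^m(V_l\otimes V_l)w_l}&\le m^{1/2},\label{eq:E1}\\
 \norm{\sum_{l=1}^m\bigl((\id-P)\otimes V_l\bigr)w_l}&\le Cm^{3/4}.
 \label{eq:E2}
\end{align}
If $V$ takes its values in $X_0$, then also
\begin{equation}\label{eq:E3}
 \norm{\sum_{l=1}^m(P\otimes V_l)w_l}\le Cm^{3/4}.
\end{equation}
The same estimates hold with the two tensor factors interchanged.
\end{lemma}

\begin{proof}
By convexity and continuity, we may assume that $w_l=a_l\otimes b_l$ with
$a_l,b_l\in B_X$. Put $v_l=V_lb_l$. Since the sets $D_l$ are disjoint,
\begin{equation}\label{eq:upper}
 \norm{\sum_{l=1}^mc_lv_l}\le\norm c_4\qquad(c\in\R^m),
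\end{equation}
and the vectors $V_la_l$ satisfy the same inequality. Therefore
\eqref{eq:E1} follows from
\[
 \sum_lV_la_l\otimes v_l
 =\av\Bigl[\Bigl(\sum_lr_lV_la_l\Bigr)\otimes\Bigl(\sum_lr_lv_l\Bigr)\Bigr].
\]

Fix a bilinear form $F$ on $X\times X$ of norm at most one. Let $f_l$ be the
restriction of $F(\cdot,v_l)$ to $\ker P$. By \eqref{eq:upper}, we have
$\norm{\sum_lr_lf_l}\le m^{1/4}$ for every choice of signs.
Lemma~\ref{lem:dual}(1) gives
\[
 \sum_l\abs{F(a_l-Pa_l,v_l)}\le2\sum_l\norm{f_l}\le2C_0m^{3/4}.
\]
This proves \eqref{eq:E2}.

Suppose now that $v_l\in X_0$ for all $l$. Let $\mu_l$ be the measure on
$\Omega$ representing $F(Pa_l,\cdot)|_{X_0}$. Write $\mu_l=h_l\nu$, where
$\nu=\sum_l|\mu_l|$. Since $\norm c_4\le\norm c_2$, inequality
\eqref{eq:upper} yields $\sum_lv_l(\omega)^2\le1$ for every
$\omega\in\Omega$. By the Cauchy--Schwarz and Khintchine inequalities, for an
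absolute constant $C_1$,
\begin{align*}
 \abs{\sum_lF(Pa_l,v_l)}
 &\le\int_\Omega\Bigl(\sum_lh_l^2\Bigr)^{1/2}d\nu
 \le C_1\av\norm{\sum_lr_l\mu_l}\\
 &\le C_1\av\norm{\sum_lr_lPa_l}_{4/3}\le C_1m^{3/4}.
\end{align*}
For the last step, apply
$\av\abs{\sum_lr_lt_l}^{4/3}\le\sum_l|t_l|^{4/3}$ in each coordinate of
$\ell_{4/3}$. This proves \eqref{eq:E3}. The final assertion holds because
the flip is an isometry of $Z$.
\end{proof}

The restriction on the range of $V$ in \eqref{eq:E3} is essential. Indeed,
for distinct branches $\gamma_1,\ldots,\gamma_m$, H\"older's inequality shows
that the form
\begin{equation}\label{eq:Phi}
 \Phi(a,b)=\sum_{l=1}^m(Pa)_l\,(Qb)_{\gamma_l}
\end{equation}
has norm at most one. It takes the value $m$ at
$\sum_lu_l\otimes y_{\gamma_l}^n$.

\section{Localization in weakly open sets}

\begin{lemma}\label{lem:local}
Let $B\subset Z$ be bounded, and let $U\subset B$ be nonempty and relatively
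weakly open. For every $\gamma\in\Gamma$ and $\eps>0$ there are a nonempty
relatively weakly open set $U'\subset U$ and a finite set $A\subset\Gamma$
containing $\gamma$ such that
\begin{enumerate}
\item $\dist(z,X_A\otimes X_A)<\eps$ for every $z\in U'$;
\item the sets $(P\otimes Q_A)(U')\subset N\tp\ell_4(A)$ and
$(Q_A\otimes P)(U')\subset\ell_4(A)\tp N$ have diameter less than $\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $D\subset\Gamma$, define a continuous seminorm on $Z$ by
\[
 s_D(z)=\norm{(\id\otimes Q_D)z}_{X\tp\ell_4(\Gamma)}
       +\norm{(Q_D\otimes\id)z}_{\ell_4(\Gamma)\tp X}.
\]
If $D_1,\ldots,D_k$ are pairwise disjoint, then
\begin{equation}\label{eq:lower}
 \sum_{j=1}^ks_{D_j}(z)\le2k^{3/4}\norm z.
\end{equation}
This is H\"older's inequality for elementary tensors, and it extends to $Z$
by convexity.

We first show that, for finite $A$,
\begin{equation}\label{eq:tail}
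 \dist(z,X_A\otimes X_A)\le2s_{\Gamma\setminus A}(z).
\end{equation}
By density we may suppose that $z\in X_{A\cup D}\otimes X_{A\cup D}$, with
$D$ finite and disjoint from $A$. Let $n$ separate $D$, and put
$S=\id-J_nQ_D$. Then $\norm S\le2$ and $S(X_{A\cup D})\subset X_A$. Moreover,
\[
 z-(S\otimes S)z=(\id\otimes J_nQ_D)z+(J_nQ_D\otimes S)z.
\]
The right-hand side has norm at most $2s_D(z)=2s_{\Gamma\setminus A}(z)$,
which proves \eqref{eq:tail}.

Put $\eta=\eps/3$. We claim that there are a nonempty relatively weakly open
$U'\subset U$ and a finite $A\ni\gamma$ with $s_{\Gamma\setminus A}\le\eta$
on $U'$. Suppose otherwise, and start with $U_0=U$ and $A_0=\{\gamma\}$.
Given $U_{j-1}$ and $A_{j-1}$, there is $z\in U_{j-1}$ with
$s_{\Gamma\setminus A_{j-1}}(z)>\eta$. As $D$ runs through the finite subsets
of $\Gamma\setminus A_{j-1}$, the numbers $s_D(z)$ converge to
$s_{\Gamma\setminus A_{j-1}}(z)$. Hence $s_{D_j}(z)>\eta$ for one such set
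$D_j$. Put
\[
 U_j=\{z'\in U_{j-1}:s_{D_j}(z')>\eta\},\qquad A_j=A_{j-1}\cup D_j.
\]
The set $U_j$ is nonempty. It is relatively weakly open because $s_{D_j}$ is
weakly lower semicontinuous. Applying \eqref{eq:lower} at a point of $U_k$
gives $k\eta\le2k^{3/4}\sup_{z\in B}\norm z$, which fails for large $k$.
This proves the claim, and (1) follows from \eqref{eq:tail}.

Since $A$ is finite, the operator $L=(P\otimes Q_A,Q_A\otimes P)$ takes its
values in a reflexive space, which we equip with the maximum norm. Every
nonempty bounded subset of a reflexive space has slices of arbitrarily small
diameter \cite{DU}. Choose a slice of $L(U')$ of diameter less than $\eps$,
and replace $U'$ by the set of its points that $L$ maps into this slice.
This gives (2) and preserves (1).
\end{proof}

\section{Exchanging branches}

The next lemma is where we use that there are more branches than finite
sequences. We need the $\Delta$-system lemma \cite{Kunen}: a family of
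$\kappa^+$ finite sets has a subfamily of size $\kappa^+$ in which any two
distinct members have the same intersection.

\begin{lemma}\label{lem:exchange}
Let $\eps>0$. For each $\gamma\in\Gamma$, let $U_\gamma\subset Z$, and let
$A_\gamma\subset\Gamma$ be a finite set containing $\gamma$. Assume that
\[
 \dist(p,X_{A_\gamma}\otimes X_{A_\gamma})<\eps\qquad(p\in U_\gamma).
\]
Given a finite set $G\subset\Gamma$, there are $\gamma\in\Gamma$ and
$D\subset A_\gamma\setminus G$, with $\gamma\in D$, such that the following
holds.

For every $p\in U_\gamma$ there is $w\in Z$ with $\norm{w-p}<\eps$ such that,
for every $n\in\N$ and every countable $\Lambda\subset\Gamma$, one can find a
map $\beta\mapsto\beta'$ from $D$ into $\Gamma\setminus\Lambda$ satisfying
\[
 \beta'|n=\beta|n\quad(\beta\in D),\qquad
 \dist\Bigl((S\otimes S)w,\ \bigcup_{\delta\in\Gamma}U_\delta\Bigr)<\eps,
\]
where $Sx=x+\sum_{\beta\in D}(Qx)_\beta\,(y_{\beta'}-y_\beta)$.
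\end{lemma}

\begin{proof}
Each set occurs only finitely often among the $A_\gamma$, because
$\gamma\in A_\gamma$. The $\Delta$-system lemma therefore gives
$\Gamma_0\subset\Gamma$ of size $\kappa^+$ and a finite set $R$, contained in
$A_\gamma$ for all $\gamma\in\Gamma_0$, such that the sets
$D_\gamma=A_\gamma\setminus R$, $\gamma\in\Gamma_0$, are pairwise disjoint.
After shrinking $\Gamma_0$ without changing its size, we may assume that
$\gamma\in D_\gamma$, that $D_\gamma\cap G=\varnothing$, and that all these
sets have the same size $d$. Write
$D_\gamma=\{\beta_1(\gamma),\ldots,\beta_d(\gamma)\}$.

Put $X_R'=X_R\oplus\R^d$, and consider the isomorphisms
\[
 I_\gamma\colon X_R'\to X_{A_\gamma},\qquad
 I_\gamma(x,c)=x+\sum_{i=1}^dc_i\,y_{\beta_i(\gamma)}.
\]
Fix a subset $\Sigma$ of $X_R'\otimes X_R'$ of size $\kappa$ that is dense
for the projective norm. Let $\sigma\in\Sigma$, $n\in\N$ and
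$t\in\mathcal T^d$. We say that the triple $(\sigma,n,t)$ \emph{occurs at}
$\gamma\in\Gamma_0$ if
\[
 \dist\bigl((I_\gamma\otimes I_\gamma)\sigma,U_\gamma\bigr)<\eps
 \qquad\text{and}\qquad
 t=\bigl(\beta_i(\gamma)|n\bigr)_{i=1}^d.
\]
Call a triple \emph{rare} if it occurs at no more than $\kappa$ branches.
There are only $\kappa$ triples, so at most $\kappa$ branches admit a rare
triple. Choose $\gamma\in\Gamma_0$ at which no rare triple occurs, and put
$D=D_\gamma$.

Let $p\in U_\gamma$. By assumption there is $\sigma\in\Sigma$ such that
$w=(I_\gamma\otimes I_\gamma)\sigma$ satisfies $\norm{w-p}<\eps$. Now let $n$
and $\Lambda$ be given. The triple $(\sigma,n,(\beta_i(\gamma)|n)_i)$ occurs
at $\gamma$, and hence at $\kappa^+$ branches $\delta\in\Gamma_0$. The sets
$D_\delta$ are pairwise disjoint, so for one of these branches
$D_\delta\cap\Lambda=\varnothing$. Define
$\beta_i(\gamma)'=\beta_i(\delta)$.

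The operator $S$ fixes $X_R$ and sends $y_{\beta_i(\gamma)}$ to
$y_{\beta_i(\delta)}$. Thus $SI_\gamma=I_\delta$, and
$(S\otimes S)w=(I_\delta\otimes I_\delta)\sigma$. Since the triple occurs at
$\delta$, both conclusions follow.
\end{proof}

\section{The projective tensor square}

For $l\in\N$ and $\gamma\in\Gamma$, let $\varphi_{l,\gamma}\in Z^*$ be given
by $\varphi_{l,\gamma}(a\otimes b)=(Pa)_l(Qb)_\gamma$. If $n$ separates a
finite set $D\subset\Gamma$, put
\[
 \Theta_{D,n}=P\otimes J_nQ_D+J_nQ_D\otimes P\colon Z\to Z.
\]

\begin{theorem}\label{thm:obstruction}
Let $W$ be a closed subspace of $Z$ that is invariant under all the operators
$\Theta_{D,n}$. Suppose that, for all $l$ and $\gamma$, there is $z\in B_W$
with $\varphi_{l,\gamma}(z)\ge1/2$. Then no equivalent norm on $W$ has the
Daugavet property.
\end{theorem}

\begin{proof}
Suppose that $\abs\cdot$ is an equivalent Daugavet norm on $W$, with unit
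ball $B$. After scaling, we may assume that
\[
 \abs z\le\norm z\le M\abs z\qquad(z\in W)
\]
for some $M\ge1$. With $C$ as in Lemma~\ref{lem:estimates}, fix $m\in\N$ and
$\eps>0$ such that
\begin{equation}\label{eq:constants}
 16CMm^{-1/4}<\frac1{8M},\qquad \eps=\frac1{80M}.
\end{equation}

\smallskip
\emph{Step 1: the weakly open sets.}
For $l\le m$ and $\gamma\in\Gamma$, the set
$\{z\in B:\varphi_{l,\gamma}(z)>1/4\}$ is nonempty and relatively weakly open.
Lemma~\ref{lem:local} provides a subset $U_{l,\gamma}$ of it and a finite set
$A_{l,\gamma}\ni\gamma$.

Apply Lemma~\ref{lem:exchange} successively, for $l=1,\ldots,m$, to the
families $(U_{l,\gamma},A_{l,\gamma})_{\gamma\in\Gamma}$. At the $l$th step
take $G=D_1\cup\cdots\cup D_{l-1}$. We obtain branches $\gamma_l$ and pairwise
disjoint finite sets $D_l$ with $\gamma_l\in D_l\subset A_{l,\gamma_l}$. Write
\[
 U_l=U_{l,\gamma_l},\qquad Q_l=Q_{D_l},\qquad D=D_1\cup\cdots\cup D_m.
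\]
Fix $n_0$ separating $D$, and put $\Theta_l=\Theta_{D_l,n_0}$. By
Lemma~\ref{lem:local}(2) and \eqref{eq:J},
\begin{equation}\label{eq:diam}
 \norm{\Theta_l(z-z')}\le2\eps\qquad(z,z'\in U_l).
\end{equation}

Choose $z_l\in U_l$, and define
\[
 y=-\frac1m\sum_{l=1}^m\Theta_lz_l\in W.
\]
Let $\Phi$ be the form \eqref{eq:Phi} associated with
$\gamma_1,\ldots,\gamma_m$. Since $\gamma_k\in D_l$ only for $k=l$, the
identities \eqref{eq:J} give $\Phi\circ\Theta_l=\varphi_{l,\gamma_l}$. Thus
$\Phi(y)<-1/4$, and therefore
\begin{equation}\label{eq:ylarge}
 \abs y>\frac1{4M}.
\end{equation}

\smallskip
\emph{Step 2: use of the Daugavet property.}
Let $v\in W\setminus\{0\}$, let $t,\delta>0$, and let $U\subset B$ be nonempty
and relatively weakly open. Apply Theorem~\ref{thm:char}(3) to $v/\abs v$ and
evaluate a norming functional. This gives $p\in U$ with
$\abs{v+tp}>\abs v+t-\delta$. Using this $m$ times with $t=1/m$, we find
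$p_l\in U_l$ such that
\[
 \abs{y+\frac1m\sum_{l=1}^mp_l}>\abs y+1-\eps.
\]
Let $F$ be a functional of $\abs\cdot$-norm one that norms this vector. Then
\begin{equation}\label{eq:F}
 F(y)>\abs y-\eps,\qquad \frac1m\sum_{l=1}^mF(p_l)>1-\eps,\qquad
 F\le1\text{ on }B.
\end{equation}
Since $B_W\subset B$, the functional $F$ extends to a bilinear form of norm at
most one on $X\times X$. We denote the extension by $F$ as well.

\smallskip
\emph{Step 3: the exchange.}
Let $w_l$ be the tensor that Lemma~\ref{lem:exchange} associates with $p_l$.
Then $\norm{w_l-p_l}<\eps$, and hence $\norm{w_l}\le2M$. Define
$a_\beta,b_\beta\in X$, for $\beta\in D_l$, by
\[
 (\id\otimes Q_l)w_l=\sum_{\beta\in D_l}a_\beta\otimes e_\beta,\qquad
 (Q_l\otimes\id)w_l=\sum_{\beta\in D_l}e_\beta\otimes b_\beta.
\]
Apply Lemma~\ref{lem:dual}(2) to the finitely many functionals
$F(a_\beta,\cdot)$ and $F(\cdot,b_\beta)$. We obtain a countable set
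$\Lambda\subset\Gamma$ and $n\ge n_0$ such that
\begin{equation}\label{eq:fresh}
 \abs{F(a_\beta,y_\delta^n)}+\abs{F(y_\delta^n,b_\beta)}<\frac{2\eps}{|D|}
 \qquad(\beta\in D,\ \delta\in\Gamma\setminus\Lambda).
\end{equation}

For these $n$ and $\Lambda$, Lemma~\ref{lem:exchange} gives maps
$\beta\mapsto\beta'$ on the sets $D_l$, and corresponding operators $S_l$.
The tensors $w_l'=(S_l\otimes S_l)w_l$ have distance less than $\eps$ from
$B$. Hence \eqref{eq:F} implies
\begin{equation}\label{eq:nogain}
 \frac1m\sum_{l=1}^mF(w_l'-w_l)\le(1+\eps)-(1-2\eps)=3\eps.
\end{equation}

\smallskip
\emph{Step 4: the effect of the exchange.}
Define $J'\colon\ell_4(D)\to X$ by $J'e_\beta=y_{\beta'}^n$. The sequences
$\beta'|n=\beta|n$, $\beta\in D$, are distinct, so $J'$ is an isometry. The
first $n$ terms of $y_{\beta'}$ and $y_\beta$ coincide. Consequently
\[
 S_l=\id+\Delta_l,\qquad\text{where}\quad\Delta_l=(J'-J_n)Q_l.
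\]
We use the identity
\[
 \id\otimes J_nQ_l
 =P\otimes J_{n_0}Q_l-P\otimes(J_{n_0}-J_n)Q_l+(\id-P)\otimes J_nQ_l
\]
and its counterpart with the factors interchanged. Expanding
$S_l\otimes S_l$ then gives
\[
 w_l'-w_l=-\Theta_lw_l+g_l+h_l,
\]
where
\begin{align*}
 g_l&=(\id\otimes J'Q_l+J'Q_l\otimes\id)w_l
     =\sum_{\beta\in D_l}\bigl(a_\beta\otimes y_{\beta'}^n
                              +y_{\beta'}^n\otimes b_\beta\bigr),\\
 h_l&=(\Delta_l\otimes\Delta_l)w_l
     +\bigl(P\otimes(J_{n_0}-J_n)Q_l+(J_{n_0}-J_n)Q_l\otimes P\bigr)w_l\\
    &\qquad-\bigl((\id-P)\otimes J_nQ_l+J_nQ_l\otimes(\id-P)\bigr)w_l.
\end{align*}

Since $\beta'\notin\Lambda$, inequality \eqref{eq:fresh} gives
$\abs{F(g_l)}\le2\eps$. To estimate the tensors $h_l$, apply \eqref{eq:E1} to
$(J'-J_n)/2$, apply \eqref{eq:E3} to $J_{n_0}-J_n$, and apply \eqref{eq:E2} to
$J_n$. As $\norm{w_l}\le2M$, we obtain
\[
 \norm{\sum_{l=1}^mh_l}\le2M\bigl(4m^{1/2}+2Cm^{3/4}+2Cm^{3/4}\bigr)
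 \le16CMm^{3/4}.
\]
Finally, $\norm{\Theta_l}\le2$ and \eqref{eq:diam} imply
\[
 \norm{\Theta_l(w_l-z_l)}
 \le\norm{\Theta_l(w_l-p_l)}+\norm{\Theta_l(p_l-z_l)}\le4\eps.
\]
Combining these estimates with the definition of $y$ and with \eqref{eq:F},
we arrive at
\[
 \frac1m\sum_{l=1}^mF(w_l'-w_l)
 \ge F(y)-6\eps-16CMm^{-1/4}
 >\abs y-7\eps-16CMm^{-1/4}.
\]
Comparison with \eqref{eq:nogain} and \eqref{eq:constants} yields
\[
 \abs y<10\eps+16CMm^{-1/4}<\frac1{4M}.
\]
This contradicts \eqref{eq:ylarge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Proposition~\ref{prop:DP}, it remains to prove the three negative
assertions.

Theorem~\ref{thm:obstruction} applies to $W=Z$, because
$\varphi_{l,\gamma}(u_l\otimes y_\gamma)=1$. It also applies to the subspace
of symmetric tensors, which is isomorphic to the symmetric projective square.
Indeed, $\Theta_{D,n}$ commutes with the flip, and $\varphi_{l,\gamma}$ takes
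the value $1/2$ at $\frac12(u_l\otimes y_\gamma+y_\gamma\otimes u_l)$.

Finally, let $W$ be the closure of $X_\varnothing\otimes X$ in $Z$. It
contains every $u_l\otimes y_\gamma$. It is invariant under $\Theta_{D,n}$,
since $Q$ vanishes on $X_\varnothing$ and $N\subset X_\varnothing$. To see
that $W$ is isomorphic to $X_\varnothing\tp X$, let
$z\in X_\varnothing\otimes X$. Passing to a dense subspace of a factor does
not change the projective norm. Hence $z$ has almost optimal representations
in $X_D\otimes X$ with $D$ finite. If $n$ separates $D$, then $\id-J_nQ_D$
maps $X_D$ into $X_\varnothing$, fixes $X_\varnothing$, and has norm at most
two. Applying it to the first factor gives
$\norm z_{X_\varnothing\tp X}\le2\norm z$. The inequality
$\norm z\le\norm z_{X_\varnothing\tp X}$ is immediate.
\end{proof}

\section{Renormings and the weak operator Daugavet property}

A Banach space $Y$ has the \emph{weak operator Daugavet property} (WODP)
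\cite[Definition~5.2]{MRZ} if the following holds. For every finite set
$G\subset S_Y$, every slice $S$ of $B_Y$, every $u\in B_Y$ and every $\eta>0$,
there are $x\in S$ and an operator $T\colon Y\to Y$ with
\[
 \norm T\le1+\eta,\qquad \norm{Tx-u}<\eta,\qquad
 \norm{Tg-g}<\eta\quad(g\in G).
\]
This property implies the Daugavet property and passes to projective tensor
products \cite[Remark~5.3 and Theorem~5.4]{MRZ}. Hence the space $X$ of
Theorem~\ref{thm:main} has no equivalent norm with the WODP.

Daugavet spaces that fail the WODP in their given norm were found in
\cite{HamadW} and \cite[Section~9]{Hamad}. The cotype argument of Section~3
separates the two properties isomorphically, already for a classical
separable space.

\begin{theorem}\label{thm:WODP}
The space $Y=C[0,1]\oplus_1\ell_{4/3}$ has an equivalent Daugavet norm, but
no equivalent norm on $Y$ has the WODP.
\end{theorem}

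\begin{proof}
The first assertion follows from \cite[Corollary~8.4.12]{KMRW}, or from
Proposition~\ref{prop:norming}(1) below.

Suppose that $\abs\cdot$ is a norm on $Y$ with the WODP and that
$\abs x\le\norm x\le M\abs x$. Let $B$ be its unit ball. Let $P$ now denote
the projection of $Y$ onto $\ell_{4/3}$, whose unit vectors $u_l$ belong to
$B$. Put $\eps=1/(4+4M)$. Since $\ell_{4/3}$ is reflexive, there is a slice
$S$ of $B$ such that $P(S)$ has $\norm\cdot$-diameter less than $\eps$. Fix
$x_0\in S$ and $m\in\N$.

Apply the WODP $m$ times. At the $l$th step, choose $x_l\in S$ and an operator
$T_l$ that almost fixes $x_0,\ldots,x_{l-1},u_1,\ldots,u_m$ and sends $x_l$
close to $u_l$. If the tolerances are small enough, then $T=T_1\cdots T_m$
has $\abs\cdot$-norm at most two, and
\[
 \norm T\le2M,\qquad \norm{Tx_0-x_0}<\eps,\qquad
 \norm{Tx_l-u_l}<\eps\quad(1\le l\le m).
\]

Put $c_l=(\id-P)(x_l-x_0)\in C[0,1]$. Then $\norm{c_l}\le2M$ and
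$\norm{c_l-(x_l-x_0)}<\eps$. It follows that
\[
 \norm{Tc_l-(u_l-x_0)}<(2+2M)\eps=\tfrac12.
\]
Define $f_l\in C[0,1]^*$ by $f_l(c)=(PTc)_l$. H\"older's inequality gives
\[
 \sum_{l=1}^mf_l(c_l)\ge\frac m2-\sum_{l=1}^m\abs{(Px_0)_l}
 \ge\frac m2-Mm^{1/4}.
\]
It also gives $\norm{\sum_lr_lf_l}\le2Mm^{1/4}$ for every choice of signs.
As $C[0,1]^*$ has cotype $2$, there is an absolute constant $C_2$ with
\[
 \sum_{l=1}^mf_l(c_l)\le2M\sum_{l=1}^m\norm{f_l}\le4C_2M^2m^{3/4}.
\]
The two estimates are incompatible for large $m$.
\end{proof}

\section{The role of norming sets}

We close by explaining why the injective product behaves differently in our
example. We need Shvidkoy's theorem \cite{Shvidkoy} that a closed subspace
of a Daugavet space is again a Daugavet space if the corresponding quotient
has the Radon--Nikod\'ym property. The proof of (2) below is a quantitative
version of the argument in \cite[Theorem~10.2]{Hamad}.

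\begin{proposition}\label{prop:norming}
Let $I$ be an infinite set, let $W=c_0(I,C[0,1])$, and let $E$ be a Banach
space.
\begin{enumerate}
\item If $E$ embeds isomorphically into $\ell_\infty(I)$, then $E\oplus W$ is
isomorphic to a Daugavet space.
\item If $E$ has the Radon--Nikod\'ym property, then the converse holds.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $(f_i)_{i\in I}$ be the coordinate functionals of an embedding. Since
$|I\times\N|=|I|$, we may assume that each of them is repeated infinitely
often. Consider the map
\[
 E\oplus W\longrightarrow C_b(I\times[0,1]),\qquad
 (e,g)\longmapsto\bigl(f_i(e)\mathbf 1+g_i\bigr)_{i\in I}.
\]
As $\norm{g_i}$ vanishes at infinity, the image of $(e,g)$ has norm at least
$\sup_i\abs{f_i(e)}$. Hence the map is an isomorphic embedding. Its range
contains $C_0(I\times[0,1])$, so Lemma~\ref{lem:rich} applies.

(2) Give $Y=E\oplus W$ an equivalent Daugavet norm. Since $\dens W=|I|$,
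there is $\mathcal F\subset B_{Y^*}$ of size at most $|I|$ such that the
seminorm $\rho(z)=\sup_{f\in\mathcal F}\abs{f(z)}$ agrees with the norm on
$W$. We show that it agrees with the norm on all of $Y$.

Let $z\in S_Y\setminus W$. The quotient of $Y$ by $W\oplus\R z$ is isomorphic
to a subspace of $E$. By Shvidkoy's theorem, $W\oplus\R z$ is a Daugavet
space. The rank-one projection $R(w+tz)=tz$ on this space therefore satisfies
$\norm{\id-R}=1+\norm R$. Given $\delta>0$, choose $w+tz$ of norm at most one
with $\norm w>1+\norm R-\delta$. Then $\abs t\le\norm R$, and
\[
 1+\norm R-\delta<\rho(w)\le\rho(w+tz)+\abs t\rho(z)\le1+\norm R\rho(z).
\]
Letting $\delta\to0$ gives $\rho(z)=1$. Thus $Y$, and in particular $E$,
embeds into $\ell_\infty(I)$.
\end{proof}

For countable $I$, the space $c_0(I,C[0,1])$ is isomorphic to $C[0,1]$; see
\cite[Chapter~4]{AK}. Part (1) therefore shows that a subspace of
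$\ell_\infty$ containing a complemented copy of $C[0,1]$ is isomorphic to a
Daugavet space.

\begin{corollary}\label{cor:inj}
Let $Y_1$ and $Y_2$ be nonzero closed subspaces of $\ell_\infty$, and suppose
that $Y_1$ contains a complemented copy of $C[0,1]$. Then $Y_1\te Y_2$ is
isomorphic to a Daugavet space. The corresponding statement for
$Y_1\tp Y_2$ is false, even if $Y_1=Y_2$ has the Daugavet property.
\end{corollary}

\begin{proof}
The space $Y_1\te Y_2$ is normed by the countably many products of coordinate
functionals, so it embeds into $\ell_\infty$. It contains a complemented copy
of $Y_1$, and hence of $C[0,1]$. This proves the first assertion.

For the second, take the space $X$ of Section~2 with $\kappa=\aleph_0$. Its
first coordinate is a complemented copy of $C(K)$, where $K$ is an uncountable
compact metrizable space. By Miljutin's theorem \cite[Chapter~4]{AK}, $C(K)$
is isomorphic to $C[0,1]$. Now apply Theorem~\ref{thm:main}.
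\end{proof}

\end{document}
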